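\documentclass[onecolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{High Energy Collisions of Self-Gravitating Particles near the JMN-1 Naked Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Test particles can collide with arbitrarily large center of mass energy near the Joshi-Malafarina-Narayan (JMN-1) naked singularity. We determine how much of this energy survives when the gravity of the particles, and the response of the JMN-1 matter to it, are included exactly. The particles have mass $m$ and fall from rest at infinity as a thin counter-rotating shell of small total rest mass $\mu$. For every compactness $0<M_0<4/5$ and boundary radius $R_b$, the largest collision energy reached before a trapped sphere forms on the shell is $2m(\CC+o(1))(R_b/\mu)^p$, with $p=\min(M_0,2-2M_0)/(2-M_0)$ and $\CC$ given explicitly. For $M_0<2/3$ we construct the spacetime behind the shell and prove that collisions of this order are visible from infinity. An example with the mass of Sgr A* and $10^7$ particles of the neutron mass exceeds the Planck energy. For $M_0>2/3$ and any subluminal tangential sound speed, the shell triggers a shell-crossing singularity in the matter. The energy that can be seen through a regular spacetime then grows only as a power of $\ln(R_b/\mu)$, which we find together with its coefficient.
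\end{abstract}
\maketitle

\section{Introduction}

Ultra-compact objects may accelerate particles far beyond the energies of terrestrial machines. Ba\~nados, Silk and West showed this for finely tuned orbits around an extremal black hole \cite{BSW}, and Patil and Joshi extended the idea to naked singularities \cite{PJ}. Among these, the JMN-1 spacetime is of special interest. It arises as an equilibrium limit of gravitational collapse \cite{JMN}, and the Event Horizon Telescope image of Sgr A* does not exclude it \cite{EHT}.

Acharya, Bambhaniya, Joshi, Pandey and Patel \cite{source} proposed JMN-1 as an accelerator. They studied test particles with turning points for $1/2\le M_0\le2/3$, and argued that the collisions can approach the Planck energy and may produce microscopic black holes. The turning points were examined again in \cite{Patel}, and general test particle mechanisms for unbounded energy were given by Zaslavskii \cite{Z1,Z2}. These JMN-1 analyses leave out the gravity of the particles. However, the blueshift that raises the collision energy also raises the mass that the particles carry, so the approximation must fail at high enough energy.

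Self-gravity has been included exactly for thin shells in electrovacuum. Kimura, Nakao and Tagoshi \cite{KNT} found that two shells of mass $\mu$ near an extremal Reissner-Nordstr\"om black hole of mass $M$ have an observable energy gain of at most order $(M/\mu)^{1/4}$. In overcharged Reissner-Nordstr\"om geometries the constituent particles of such shells can exceed the Planck energy \cite{PJKN,NKPJ}. This requires a charge tuned extremely close to the mass, and the time scale found in \cite{PJKN} is about $2\times10^6$ years per solar mass. JMN-1 poses a different problem, because the particles travel through matter that reacts to their passage.

In this paper, we solve this problem for a thin shell of counter-rotating particles. We obtain the sharp limit that trapping places on the collision energy, for the whole range $0<M_0<4/5$ (Result 1). We then show that a distant observer can see energies of this order when $M_0<2/3$ (Result 2), but only logarithmically large energies when $M_0>2/3$ (Result 3). The visible gain has an exponent above $1/4$ for $2/5<M_0<2/3$. It needs no charge and no tuning of the geometry, and the signal emerges within a time of order $M$. To our knowledge, these are the first results on collisions in JMN-1 beyond the test particle approximation.

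Section \ref{sec:jmn} describes the spacetime and its matter. The motion of the shell and its collision energy are derived in section \ref{sec:coll}, and visibility is treated in section \ref{sec:vis}. Section \ref{sec:planck} turns to the Planck scale, and section \ref{sec:concl} collects the conclusions. We use geometrized units. The letter $K$ denotes positive constants that are independent of $\mu$ and may change from line to line.

\section{Joshi-Malafarina-Narayan (JMN-1) spacetime}
\label{sec:jmn}

The JMN-1 line element is \cite{JMN}
\begin{equation}
ds^2=-h\Big(\frac{r}{R_b}\Big)^{2a}dt^2+\frac{dr^2}{h}+r^2d\Omega^2,\qquad h=1-M_0,\qquad a=\frac{M_0}{2h}.
\end{equation}
It is matched to a Schwarzschild exterior of mass $M$ at $R_b=2M/M_0$. We take $0<M_0<4/5$, so $0<a<2$, and $a=1$ corresponds to $M_0=2/3$. The matter has density $\rho=M_0/(8\pi r^2)$, zero radial pressure, and tangential pressure $p_\theta=a\rho/2$.

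To disturb this matter we need its equation of state. We use the elastic description of matter with zero radial stress due to Magli \cite{Magli}. Label each spherical layer by its equilibrium radius $q$, put $\xi=r/q$, and let $\nu$ be the conserved number density. Then
\begin{equation}
\rho=\frac{\nu}{G(\xi)},\qquad p_r=0,\qquad p_\theta=\frac{\xi G'}{2G}\,\rho,\qquad G(1)=1,\quad G'(1)=a .
\end{equation}
Apart from these two conditions, $G$ is an arbitrary smooth positive function. The choice $G=\xi^a$ keeps $p_\theta/\rho$ constant. For $a<1$, the choice $G=(1-a+a/\xi^2)^{-1/2}$ is the Einstein cluster. The squared tangential sound speed is $dp_\theta/d\rho$ at fixed layer thickness, that is, with $\nu\propto\xi^{-2}$. At equilibrium it equals
\begin{equation}
c_t^2=\frac{2a^2+a-G''(1)}{2(a+2)} .
\end{equation}

Let $u$ be the four-velocity of a layer and $e$ the outward unit radial vector orthogonal to it. Put $v=u(r)$ and $\Gamma=e(r)$. The Misner-Sharp mass $\MM$ is defined by
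\begin{equation}
1-2\MM/r=\Gamma^2-v^2 .\label{MS}
\end{equation}
On the two-dimensional space of spheres, with metric $g_{AB}$, the Einstein equations read
\begin{equation}
\nabla_A\nabla_B\,r=\frac{\MM}{r^2}\,g_{AB}-4\pi r\rho\,e_Ae_B .\label{EE}
\end{equation}
Wherever $\nabla r\ne0$, the angular equation follows from these and from conservation of energy-momentum. Equation (\ref{EE}) gives $u(\MM)=0$ and $e(\MM)=4\pi r^2\rho\,\Gamma$.

Write $\nabla_uu=Ae$. Radial force balance requires $A=2p_\theta\Gamma/(\rho r)=\Gamma G'/(qG)$. The mixed component of (\ref{EE}) is $u(\Gamma)=Av$, so $\Gamma=\Gamma_0(q)G(\xi)$. The $uu$ component is $u(v)=A\Gamma-\MM/r^2$. If $q\sigma$ is the proper time of the layer, it becomes
\begin{equation}
\xi_{\sigma\sigma}=F(\xi):=\Gamma_0^2\,GG'-\frac{\MM(q)}{q\,\xi^2}.\label{layer}
\end{equation}
Each layer therefore obeys its own ordinary differential equation, and stays at rest until something passes through it. In the static solution $\Gamma_0=\sqrt h$ and $\MM=M_0q/2$. Then $F(1)=0$ and
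\begin{equation}
\lambda^2:=F'(1)=h\big[3a(a+1)-2(a+2)c_t^2\big].\label{lambda}
\end{equation}
If $a>1$ and $c_t^2\le1$, then $\lambda^2\ge h(a-1)(3a+4)>0$. Causal matter is thus radially unstable for $M_0>2/3$. This is the analogue of the known instability of thin shells inside a photon sphere \cite{BLP}.

\section{High energy particle collisions near the JMN-1 naked singularity}
\label{sec:coll}

We first recall the test particle picture, and then include self-gravity. All particles have mass $m$, angular momentum $L$ per unit mass, and start from rest at infinity. We write
\begin{equation}
x=\frac r{R_b},\qquad j=\frac L{R_b},\qquad \gamma=\sqrt{1+\frac{L^2}{r^2}} .
\end{equation}

\subsection{Test particles}

A static observer assigns each particle the energy $m/N$, where $N=\sqrt h\,x^a$. Any collision therefore has $E_{cm}\le2m/N$. At the point $M_0=1/2$, $r=4M$ considered in \cite{source}, this bound is $2\sqrt2\,m$, so Planck energies require much smaller radii.

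Two particles with equal radial velocities, whose tangential momenta make an angle $\psi$, have $E_{cm}^2=4m^2[1+(\gamma^2-1)\sin^2(\psi/2)]$. The largest value is
\begin{equation}
E_{cm}=2m\gamma ,
\end{equation}
and we call $\gamma$ the gain. The radial motion obeys $N^2\dot r^2/h=1-h(x^{2a}+j^2x^{2a-2})$.

For $a<1$, particles with small $L$ turn at arbitrarily small $x$, where $\gamma=1/N$. For $a\ge1$, particles with $L<4M$ reach $r=0$, because $j<2M_0$ and
\begin{equation}
h(1+4M_0^2)=1-M_0(2M_0-1)^2<1 .\label{plunge}
\end{equation}
The gain is thus unbounded for every $M_0$. These are instances of the mechanisms in \cite{Z1,Z2}.

\subsection{Motion of a self-gravitating shell}

Now let the particles form a thin spherical shell of total rest mass $\mu$, with isotropically distributed tangential momenta \cite{Evans}. The shell has surface density $\mu\gamma/(4\pi r^2)$ and surface pressure $-\mu(d\gamma/dr)/(8\pi r)$. At each point it contains pairs with $E_{cm}=2m\gamma$. We treat the particles as collisionless up to the event of interest, and follow the shell during its first infall.

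The shell and the JMN-1 matter interact only through gravity. As for the transparent crossing of two shells \cite{IN}, this means that the four-velocity and density of each layer are continuous across the shell. By section \ref{sec:jmn}, the region inside the shell is exactly JMN-1.

Let $U$ be the radial four-velocity of the shell and $n$ its outward unit normal. A dot denotes $U$, and the signs $+$ and $-$ denote the outer and inner sides. Define
\begin{equation}
\delta=\frac{\mu}{R_b},\qquad w=\frac{\mu\gamma}{r},\qquad y=\frac{\MM_+-\MM_-}{r},\qquad \beta_\pm=n(r)_\pm,\qquad \mathcal A_\pm=(n\cdot\nabla_UU)_\pm .
\end{equation}
The Israel junction conditions \cite{Israel} are
\begin{equation}
\beta_--\beta_+=w,\qquad \mathcal A_+-\mathcal A_-=-\frac{dw}{dr}.\label{israel}
\end{equation}
By (\ref{EE}), $\dot\beta_\pm=\mathcal A_\pm\dot r-4\pi r\rho\,(U\cdot e)(n\cdot e)$. The last term is the same on both sides, so the second condition follows from the first during the infall. Since $\beta_\pm^2=\dot r^2+1-2\MM_\pm/r$, the first condition gives
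\begin{equation}
\beta_\pm=\frac yw\mp\frac w2 .\label{beta}
\end{equation}

In the vacuum region $r>R_b$ we have $\MM_+-\MM_-=\mu$, and so
\begin{equation}
\dot r^2=\frac{2M+\mu}{r}-\frac{L^2}{r^2+L^2}+\frac{\mu^2(r^2+L^2)}{4r^4}.\label{ext}
\end{equation}
For $L\le4M$ this is positive, because $2Mr^2-L^2r+2ML^2\ge0$. For $L\ge4M+3\mu$ it is negative at $r=L$.

Inside the matter, let $\chi>0$ be the rapidity of the shell relative to the layer it is crossing. On both sides, $u=\cosh\chi\,U+\sinh\chi\,n$ and $e=\sinh\chi\,U+\cosh\chi\,n$. The static inner side gives $\beta_-=\sqrt h\cosh\chi$ and $\dot r=-\sqrt h\sinh\chi$. By (\ref{israel}), the layer emerges on the outer side with
\begin{equation}
\Gamma_0=\sqrt h-P,\qquad v=-Q,\qquad P:=w\cosh\chi=\frac{y+w^2/2}{\sqrt h},\qquad Q:=w\sinh\chi .\label{kick}
\end{equation}
Along the shell, $\dot\MM_\pm=-4\pi r^2\rho\,\Gamma_\pm\sinh\chi$, so $d\MM_\pm/dr=M_0\Gamma_\pm/(2\sqrt h)$. Subtracting these two equations gives a closed linear equation,
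\begin{equation}
r\frac{dy}{dr}=-(1+a)\,y-\frac a2\,w^2 .\label{yode}
\end{equation}
Its solution with $y=\delta$ at $x=1$ is
\begin{equation}
y=z+\frac a2\,x^{-1-a}\int_x^1s^aw(s)^2\,ds,\qquad z:=\delta\,x^{-1-a},\qquad w=z\sqrt{x^{2a}+j^2x^{2a-2}} .\label{ysol}
\end{equation}
This is exact and does not depend on $G$.

The infall continues while $\beta_->\sqrt h$. The sphere just outside the shell is untrapped while $2y<h$. Since $y\ge z$, a shell that passes $x=(2\delta/h)^{1/(1+a)}$ creates a trapped sphere, however light it is. This resembles the blueshift instability found by Christodoulou for scalar field singularities \cite{Chr}.

\subsection{Center of mass energy}

Let $\gamma_{\max}$ be the supremum of $\gamma$ over all $L$ and over the untrapped part of the infall. Put $\kappa=a/(3-a)$. For $a<1$, also put
\begin{equation}
w_*=\frac23(1-a)\sqrt h,\qquad z_*=\frac{4h(1-a)}{3(3-a)},
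\end{equation}
and let $\zeta$ be the positive root of $2z_*\zeta^{1+a}+\kappa w_*^2\zeta^4=h$.

\medskip
\noindent\textbf{Result 1.} \emph{For fixed $0<M_0<4/5$, as $\mu/R_b\to0$,}
\begin{equation}
\gamma_{\max}=(\CC+o(1))\Big(\frac{R_b}{\mu}\Big)^{p},\qquad p=\frac{\min(a,1)}{1+a}=\frac{\min(M_0,\,2-2M_0)}{2-M_0},\label{main}
\end{equation}
\emph{where}
\begin{equation}
\CC=\begin{cases}\zeta\,w_*\,z_*^{-1/(1+a)}, & M_0<2/3,\\[2pt]
\frac13\sqrt{2(\sqrt{105}-9)}, & M_0=2/3,\\[2pt]
2M_0\,(h/2)^{1/(1+a)}, & M_0>2/3 .\end{cases}
\end{equation}

To prove this, we rescale by $x=\delta^{1/(1+a)}X$ and $j=\delta^{(1-a)/(1+a)}J$. Then
\begin{equation}
z=X^{-1-a},\qquad w^2=\frac{\delta^{2a/(1+a)}}{X^2}+\frac{J^2}{X^4},\qquad \gamma=\delta^{-a/(1+a)}\,wX .\label{scale}
\end{equation}
The integral in (\ref{ysol}) is elementary. As $\delta\to0$, it gives
\begin{equation}
w=\frac J{X^2}+o(1),\qquad y=z+\frac{\kappa J^2}{2X^4}+o(1),\label{limit}
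\end{equation}
uniformly for bounded $J$ and for $X$ in compact subsets of $(0,\infty)$.

\emph{The case $a\ge1$.} Here $R_b\le3M$. By (\ref{ext}), a shell with $L\ge4M+3\mu$ turns outside $r=L$, with $\gamma<\sqrt2$. We may therefore assume $j\le2M_0+3\delta$.

Conversely, every shell with $j\le2M_0$ enters the matter. There it has $\beta_->z/w\ge(1+j^2)^{-1/2}>\sqrt h$, by (\ref{plunge}), so it falls until it is trapped. At that point $\gamma\delta^p=j/X+o(1)$.

If $a>1$, then $J\to0$, and (\ref{limit}) places the trapping point at $X^{1+a}=2/h+o(1)$. Taking $j=2M_0$ gives the stated $\CC$.

If $a=1$, then $J=j$, and trapping occurs in the limit at $2z+j^2z^2/2=1/3$. The squared scaled gain is $j^2z=2/(3z)-4$, which increases with $j$. At $j=4/3$ we find $z=(\sqrt{105}-9)/8$, which gives the stated $\CC$.

\emph{The case $a<1$.} We first show that large gains occur only where (\ref{limit}) applies. On the untrapped infall $\beta_+^2=\dot r^2+1-2\MM_+/r>0$, and $\beta_+\to1$ at infinity. Hence $\beta_+>0$, which means $w^2<2y$. Since $\beta_-\ge\sqrt h$, we also have $w\sqrt h\le y+w^2/2<2y$.

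In the vacuum region this gives $\gamma<2/\sqrt h$. In the matter, (\ref{ysol}) gives
\begin{equation}
y\le z+\frac{a\,z^2}{2(1-a)}+\frac\kappa2w^2 .
\end{equation}
Using $z<h/2$, $w^2<2y$ and $\kappa<1/2$, we get $y\le Kz$. Thus $w\le Kz$ and $w<\sqrt h$, and (\ref{scale}) yields
\begin{equation}
\gamma\delta^p\le\min\big(\sqrt h\,X,\;KX^{-a}\big).
\end{equation}
Take any sequence of events with $\delta\to0$ and $\gamma\delta^p$ bounded away from zero. By this bound and (\ref{scale}), $(J,X)$ stays in a compact subset of $(0,\infty)^2$.

By (\ref{beta}) and (\ref{limit}), each limit point satisfies the following two conditions, with $w=J/X^2$:
\begin{equation}
\mathcal B:=\frac zw+\frac{1+\kappa}{2}\,w\ge\sqrt h\quad\text{on }[X,\infty),\qquad 2z+\kappa w^2\le h\quad\text{at }X .\label{constr}
\end{equation}
Its scaled gain is $J/X=wz^{-1/(1+a)}$, and we now maximize this quantity.

As a function of $X$, $\mathcal B$ has a single minimum, located where $(1-a)z/w=(1+\kappa)w$. The minimum value is proportional to $J^{-(1+a)/(3-a)}$. It equals $\sqrt h$ for exactly one value $J=J_*$, and is then attained at a point $X_*$ with $(z,w)=(z_*,w_*)$.

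If $J>J_*$, then $X$ cannot lie below the outer root of $\mathcal B=\sqrt h$. At that root $(1-a)z/w>(1+\kappa)w$, which implies $w<w_*$. On the curve $\mathcal B=\sqrt h$ we have
\[
\frac{w^{1+a}}{z}=\frac{w^a}{\sqrt h-(1+\kappa)w/2},
\]
and this increases with $w$. The scaled gain is therefore less than $w_*z_*^{-1/(1+a)}$.

If $J\le J_*$, only the second condition in (\ref{constr}) restricts $X$. On the curve $2z+\kappa w^2=h$, raising $J$ lowers $z$ and raises $w$. The gain is therefore largest at $J=J_*$, where $X=X_*/\zeta$ and the scaled gain is $\CC$. Moreover $\zeta>1$, because $2z_*+\kappa w_*^2=2\sqrt h\,w_*-w_*^2<h$. This proves the upper bound in (\ref{main}).

For the lower bound, fix $J<J_*$ and take $X$ slightly above its limiting trapping value. For small $\delta$ we have $L<4M$, so the shell enters the matter. Choose $X_2>X$ with $h(1+J^2X_2^{2a-2})<1$. Outside $X_2$ we have $\beta_->z/w>\sqrt h$, by (\ref{ysol}). On $[X,X_2]$, the inequalities $\beta_->\sqrt h$ and $2y<h$ follow from (\ref{limit}). The shell thus reaches $X$ untrapped. Letting $X$ tend to its trapping value and $J\to J_*$ completes the proof.

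\section{Visibility of the collisions}
\label{sec:vis}

An untrapped collision need not be observable, since its light must cross matter that the shell has already disturbed. We now construct this region.

\subsection{The spacetime behind the shell}

We use the proper time of the layers as a coordinate, as Gair did for Einstein clusters \cite{Gair}. With $\sigma=0$ on the shell, write
\begin{equation}
ds^2=-(q\,d\sigma+B\,dq)^2+H^2dq^2+q^2\xi^2d\Omega^2 .\label{metric}
\end{equation}
From now on $x=q/R_b$, and $y,z,w,\chi,P,Q$ denote their values when the shell crosses the layer $q$. Let $D=q\,\partial_q$ at fixed $\sigma$.

For this metric, $u=q^{-1}\partial_\sigma$, $e=H^{-1}(\partial_q-B u)$ and $A=(1-B_\sigma)/(qH)$. The conditions $e(r)=\Gamma_0G$ and $A=\Gamma_0G'/q$ are equivalent to
\begin{align}
\Gamma_0\,G\,H&=\xi+D\xi-B\,\xi_\sigma,\label{Heq}\\
\Big(\frac BG\Big)_\sigma&=\frac1G\Big[1-\frac{G'}{G}(\xi+D\xi)\Big].\label{Beq}
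\end{align}
We solve (\ref{layer}) and (\ref{Beq}) with $\Gamma_0=\sqrt h-P$, $\MM=q(M_0/2+y)$, and the data
\begin{equation}
\xi=1,\qquad \xi_\sigma=-Q,\qquad B=-\frac{\coth\chi}{\sqrt h}\qquad\text{at }\sigma=0 .\label{data}
\end{equation}
Then (\ref{Heq}) determines $H$, and we set
\begin{equation}
\rho=\frac{\MM'(q)}{4\pi r^2H\Gamma}=\frac{M_0}{8\pi\sqrt h\,r^2HG}.\label{rho}
\end{equation}

These formulas define an exact solution. Equation (\ref{MS}) holds at $\sigma=0$ by (\ref{kick}), and it is a first integral of (\ref{layer}). The $uu$ and mixed components of (\ref{EE}) hold by construction. The $ee$ component follows by differentiating (\ref{MS}) along $e$. The density $\nu=\rho G\propto(r^2H)^{-1}$ is conserved and force balance holds, so energy-momentum is conserved.

The solution also has the right boundary values. At $\sigma=0$ we get $H=1/\sqrt h$, so $\rho$ is continuous and the induced metric is $-dq^2/\dot r^2+q^2d\Omega^2$. The normal derivative of $r$ there is $\beta_--w$, as (\ref{israel}) requires. The surface $q=R_b$ has $p_r=0$ and $\MM=M+\mu$, so it joins a Schwarzschild exterior of that mass.

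If $H$ reaches zero, the density (\ref{rho}) diverges. This is a shell-crossing singularity, beyond which the model makes no prediction. Outgoing radial light rays obey
\begin{equation}
q\frac{d\sigma}{dq}=H-B .\label{ray}
\end{equation}
We call a collision \emph{visible} if the outgoing radial ray from it reaches infinity, and $H>0$ throughout the matter between the shell and this ray. Let $\gamma_{\rm vis}$ be the supremum of the gain over all $L$ and all visible collisions on the infall. Since $\rho>0$, the Raychaudhuri equation prevents a ray from a trapped or marginally trapped sphere from escaping. Hence $\gamma_{\rm vis}\le\gamma_{\max}$.

We need some bounds on the data. Suppose that $w\le Kz$ and $\coth\chi\le K$ on $[x,1]$, and that $z$ is small. Then (\ref{ysol}) gives $y=z+O(z^2)$, so $P$ and $Q$ are positive and comparable to $z$. From (\ref{yode}), $|Dw|\le2w$ and $Q^2=P^2-w^2$, we get
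\begin{equation}
|Dy|\le Kz,\qquad |DP|\le6P,\qquad |DQ|\le8P\coth\chi .\label{bounds}
\end{equation}
It follows that $DF=O(z)$ at fixed $\xi$ near $1$. Also,
\begin{equation}
F(1)=-aP(2\sqrt h-P)-y\label{F1}
\end{equation}
is negative and comparable to $z$ in size.

\subsection{The range $M_0<2/3$}

\noindent\textbf{Result 2.} \emph{Let $0<M_0<2/3$ and let $G$ be arbitrary. There is $\eta>0$, depending only on $M_0$ and $G$, such that for all small $\mu$}
\begin{equation}
\sqrt a\,\Big(\frac{\eta R_b}{\mu}\Big)^p\le\gamma_{\rm vis}\le(\CC+o(1))\Big(\frac{R_b}{\mu}\Big)^p .\label{vis1}
\end{equation}
\emph{For the collision giving the lower bound, the light leaves the surface within a time $O(R_b)$ of the entry of the shell.}
\medskip

The upper bound is Result 1. For the lower bound, we place the collision at $x_c$ and choose $j$ as follows:
\begin{equation}
x_c=(\delta/\eta)^{1/(1+a)},\qquad j=\sqrt a\,x_c^{1-a}.\label{choice}
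\end{equation}
For small $\delta$ we have $x_c<1$ and $L\le4M$. On $[x_c,1]$, Eq.~(\ref{ysol}) gives $z\le\eta$ and $w^2\le(1+a)z^2$. Thus $\cosh^{-2}\chi\le h(1+a)=1-M_0/2$, that is, $\coth\chi\le\sqrt{2/M_0}$. The shell reaches $x_c$, where its gain is at least $j/x_c=\sqrt a\,(\eta/\delta)^p$.

Fix a number $S$ with
\begin{equation}
(1-a)S>\frac{1+\sqrt{2/M_0}}{\sqrt h}.\label{S}
\end{equation}
Equation (\ref{layer}) depends smoothly on its data and parameters. Together with (\ref{bounds}), this gives $|\xi-1|+|\xi_\sigma|+|D\xi|\le K\eta$ for $0\le\sigma\le S$, with $K$ independent of $q$, $\delta$ and small $\eta$. Equations (\ref{Heq}) and (\ref{Beq}) then give
\begin{equation}
H=\frac1{\sqrt h}+O(\eta),\qquad B=-\frac{\coth\chi}{\sqrt h}+(1-a)\sigma+O(\eta).
\end{equation}

For small $\eta$, the strip $0\le\sigma\le S$ is therefore regular and has $2\MM/r=M_0+O(\eta)<1$. By (\ref{S}), $H-B$ is positive at $\sigma=0$ and negative at $\sigma=S$. The ray (\ref{ray}) cannot leave the strip before it reaches $q=R_b$. It emerges there at $r>2(M+\mu)$ and goes on to infinity. The elapsed proper time on the surface is at most $SR_b$, which completes the proof.

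\subsection{The range $M_0>2/3$}

\noindent\textbf{Result 3.} \emph{Let $2/3<M_0<4/5$ and $c_t^2\le1$, and let $\lambda>0$ be given by (\ref{lambda}). As $\mu/R_b\to0$,}
\begin{equation}
\gamma_{\rm vis}=(2M_0+o(1))\Big[\,b_0\ln\frac{R_b}{\mu}\Big]^{1/(a-1)},\qquad b_0=\frac{(a-1)\sqrt h}{2\lambda}.\label{vis2}
\end{equation}

As in Result 1, we may assume that $j\le2M_0+3\delta$ and that the shell enters the matter. Equations (\ref{plunge}) and (\ref{ysol}) give $w\le Kz$, $\coth\chi\le K$ and $\coth\chi=1+O(x^{2a-2})$.

Put $\Lambda=\ln(1/\delta)$, fix $b>0$, and define $x_1$ by $x_1^{1-a}=b\Lambda$. For small $\delta$ we have $z\le\delta^{3/4}$ on $[x_1,1]$. All estimates below are on this interval and are uniform in $j$.

\emph{Growth of the disturbance.} Let $\Theta=ze^{\lambda\sigma}$ and $\phi=1-\xi$. Equation (\ref{layer}) reads
\[
\phi_{\sigma\sigma}=\lambda^2\phi+|F(1)|+O(z|\phi|+\phi^2).
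\]
While $|\phi|\le K\Theta$, the error term is $O(\Theta^2)$. Variation of constants then gives
\begin{equation}
\phi=\frac Q\lambda\sinh\lambda\sigma+\frac{|F(1)|}{\lambda^2}(\cosh\lambda\sigma-1)+O(\Theta^2),
\end{equation}
and the same estimate holds after one differentiation in $\sigma$. By continuity, these estimates persist as long as $\Theta\le\theta_0$, for a small constant $\theta_0$.

The function $D\xi$ solves $(D\xi)_{\sigma\sigma}=(\lambda^2+O(\Theta))D\xi+O(z)$, with data of size $O(z)$. Since $\int\Theta\,d\sigma\le\theta_0/\lambda$, Gronwall's inequality bounds it by $K\Theta$. For $\Theta\le\theta_0$ we therefore have
\begin{equation}
|\xi-1|+|\xi_\sigma|+|D\xi|\le K\Theta,\qquad \xi_\sigma\le-\Theta/K .
\end{equation}
Inserting these bounds in (\ref{Beq}) and (\ref{Heq}) gives
\begin{equation}
B=-\frac{\coth\chi}{\sqrt h}-(a-1)\sigma+O\big(\Theta(1+\sigma)\big),\qquad H=\frac1{\sqrt h}+O\big(\Theta(1+\sigma)\big).\label{BH}
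\end{equation}

\emph{Shell crossing.} For small $\theta_0$, Eq.~(\ref{BH}) implies $B\le-(1+\sigma)/K$. Both $B$ and $\xi_\sigma$ are negative, so (\ref{Heq}) gives
\begin{equation}
\Gamma_0GH\le1+K\Theta-\Theta(1+\sigma)/K^2 .
\end{equation}
When $\Theta=\theta_0$ we have $\sigma\ge3\Lambda/(4\lambda)-O(1)$, and the right side is negative. Every layer thus reaches $H=0$ before $\Theta=\theta_0$, and until then $\Theta(1+\sigma)\le K$.

If $\sigma\ge\Lambda/(4\lambda)$, this gives $\Theta\le K/\Lambda$. If $\sigma$ is smaller, then $\Theta\le\delta^{1/2}$. In both cases,
\begin{equation}
\Theta\le K/\Lambda\qquad\text{before the layer reaches }H=0 .\label{small}
\end{equation}

\emph{The light ray.} Consider the ray that leaves the shell at $x_1$. As long as the region below it is regular, Eqs.~(\ref{ray}), (\ref{BH}) and (\ref{small}) give
\begin{equation}
x\frac{d\sigma}{dx}=\frac{1+\coth\chi}{\sqrt h}+(a-1)\sigma+O\Big(\frac{1+\sigma}{\Lambda}\Big).
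\end{equation}
The interval has length $O(\ln\Lambda)$ in $\ln x$, so the error changes the solution only by a factor $1+o(1)$:
\begin{equation}
\sigma(x)=(1+o(1))\int_{x_1}^x\Big(\frac xs\Big)^{a-1}\frac{1+\coth\chi(s)}{\sqrt h}\,\frac{ds}s .
\end{equation}
The integral increases with $x$. At $x=1$ it equals $2b\Lambda/[(a-1)\sqrt h]+O(1)=(b/b_0)\Lambda/\lambda+O(1)$.

Suppose first that $b<b_0$. Then $\Theta(1+\sigma)\le\delta^{1-b/b_0+o(1)}$ on and below the ray. By (\ref{BH}), $H$ stays close to $1/\sqrt h$, so the ray reaches the surface through a regular region and escapes. With $L=4M$, this collision has gain at least $2M_0(b\Lambda)^{1/(a-1)}$.

Now suppose that $b>b_0$ and that the collision at $x_1$ is visible. At the surface we would have $\Theta=\delta^{1-b/b_0+o(1)}\to\infty$, contradicting (\ref{small}). No deeper collision is visible either. Solutions of (\ref{ray}) do not cross, so the region below the ray of a deeper collision contains the ray from $x_1$. Hence $\gamma_{\rm vis}\le(2M_0+o(1))(b\Lambda)^{1/(a-1)}$. Letting $b\to b_0$ from both sides proves (\ref{vis2}).

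\section{Planck Energies and Microscopic Black Holes}
\label{sec:planck}

Following \cite{source}, we take $M=4.1\times10^6M_\odot$ and particles of the neutron mass, so that $M/m\simeq4.9\times10^{63}$. The Planck energy $E_P=1.22\times10^{19}$ GeV requires $\gamma\simeq6.5\times10^{18}$. The leading term of (\ref{main}) gives the largest number of particles that can reach this gain untrapped:
\begin{center}
\begin{tabular}{c|cccc}
$M_0$ & $1/2$ & $3/5$ & $2/3$ & $3/4$\\\hline
$p$ & $1/3$ & $3/7$ & $1/2$ & $2/5$\\
$\CC$ & $1.29$ & $0.99$ & $0.53$ & $0.65$\\
$\mu/m$ & $\;1.5\times10^{8}\;$ & $\;2\times10^{20}\;$ & $\;1\times10^{26}\;$ & $\;4\times10^{16}\;$
\end{tabular}
\end{center}
Below $M_0\simeq0.45$, this term falls short of the Planck energy even for $\mu=m$.

To obtain a visible example we need an explicit value of $\eta$ in Result 2. Take $M_0=3/5$ and $G=\xi^{3/4}$. We claim that $S=20$ and $\eta=10^{-13}$ suffice.

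Here $\coth\chi<1.826$ and $Q\le P\le1.6z$. Equations (\ref{yode}) and (\ref{bounds}) give $|Dy|\le2z$, $|DP|\le9.6z$ and $|DQ|\le24z$. The force is
\[
F=\tfrac34\Gamma_0^2\,\xi^{1/2}-(0.3+y)\,\xi^{-2}.
\]
For $|\xi-1|\le10^{-2}$ it satisfies $0<F'<1$, $|F(1)|\le3z$ and $|DF|\le12z$. Comparison with $f_{\sigma\sigma}=f+\text{const}$ gives, for $\sigma\le20$,
\begin{equation}
|\xi-1|,\ |\xi_\sigma|,\ |D\xi|\le18\,\eta\,e^{20}<10^{-3}.
\end{equation}
The right side of (\ref{Beq}) is then within $10^{-3}$ of $1/4$. It follows that $|B-B(0)-\sigma/4|<0.03$ and $1.56<H<1.60$, while $|B(0)|<2.89$. At $\sigma=20$ we get $H-B<1.60+2.89-5+0.03<0$, which proves the claim.

Now let $\mu=10^7m$, so that $\delta\simeq6.2\times10^{-58}$. The choice (\ref{choice}) corresponds to $L\simeq1.4\times10^{-6}M$, and it gives a visible collision with
\begin{equation}
E_{cm}>1.4\times10^{19}\ \text{GeV}>E_P .
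\end{equation}
The collision occurs at $r\simeq10^{-15}$ m. The curvature radius of the surrounding matter is of the same order, far above the Planck length. Light from the collision leaves the surface less than 40 minutes after the shell enters it, as timed by a distant clock. For the same mass, the time scale of \cite{PJKN} is about $10^{13}$ years.

The outcome is very different above $M_0=2/3$. For $M_0=3/4$ and $G=\xi^{3/2}$, the leading term of (\ref{vis2}) is only about $3\times10^2$, even for $\mu=m$. This number is indicative only, since the expansion is in the logarithm of $R_b/\mu$.

Collisions sufficiently far above $E_P$ are expected to form microscopic black holes \cite{CP}. Our results concern the available energy, and we do not compute a production rate. A large local energy should also not be confused with a large energy at infinity. In the static limit, the products of one collision share the Killing energy $2m\simeq1.9$ GeV. No Hawking quantum can arrive with more than this, even if its local energy is the $10^{26}$ eV estimated in \cite{source}.

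\section{Discussions and Conclusions}
\label{sec:concl}

We have studied high energy collisions near the JMN-1 singularity in exact solutions that include both the gravity of the particles and the motion of the matter they cross. The main points are as follows.

\begin{itemize}
\item Self-gravity replaces the unbounded test particle energy by the sharp law (\ref{main}). This law holds for every $0<M_0<4/5$ and is independent of the equation of state. Its exponent has the maximum value $1/2$, at $M_0=2/3$.

\item For $M_0<2/3$, collisions within a constant factor of this limit are visible from infinity, for every elastic law $G$. Planck energies are therefore compatible with full backreaction, as the example of section \ref{sec:planck} shows. The particles need a small angular momentum, but the geometry needs no tuning.

\item For $M_0>2/3$, the range in which JMN-1 has a photon sphere, large gains need no tuning of $L$ at all. However, causal matter is then unstable, and it develops a shell crossing before the light from the deepest collisions can leave. The visible gain follows the logarithmic law (\ref{vis2}).

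\item The results assume spherical symmetry, a single thin shell on its first infall, and no non-gravitational interactions before the collision. They do not cover thick clouds, head-on collisions of two shells, or non-spherical perturbations. We have not determined the sharp constant in (\ref{vis1}), the visible gain at exactly $M_0=2/3$, or the evolution beyond a shell crossing.
\end{itemize}

Within this model, the value $M_0=2/3$ separates two kinds of accelerator. Below it the visible collision energy grows as a power of $M/\mu$, and above it as a power of $\ln(M/\mu)$.

\end{document}
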